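\documentclass[11pt]{article}
\usepackage{amsfonts, amsthm, amssymb, amsmath, stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\from{\colon}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\BB{\mathbb{B}}
\def\DD{\mathbb{D}}
\def\LL{\mathbb{L}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\gm{\mathfrak{m}}
\def\sHom{\mathcal{H}om}
\newcommand{\powerseries}[1]{\llbracket #1 \rrbracket}
\newcommand{\laurentseries}[1]{(\!(#1)\!)}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
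\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}

\title{The determinant square for formal vector spaces\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a nonarchimedean local field. Weinstein proved that the infinite-level deformation ring of a one-dimensional formal $\OO_K$-module is cut out of a formal vector space by a determinant condition. We extend this integral statement to $\pi$-divisible formal $\OO_K$-modules of every dimension and every Newton polygon, and to all isoclinic formal $K$-vector spaces, in equal and in mixed characteristic. The ring cut out by the determinant condition is exactly the ring of functions bounded by $1$ on the infinite-level space of deformations up to isogeny with prescribed determinant. In particular this ring is flat, and every function bounded by $1$ extends to the ambient formal vector space with the same bound. The result applies to basic Rapoport--Zink towers of Hilbert--Blumenthal type. The proof combines a Hartogs theorem for perfectoid spaces with a dimension count and Newton's method on the Fargues--Fontaine curve.
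\end{abstract}

\section{Introduction}

Let $K$ be a nonarchimedean local field with uniformizer $\pi$. Let $G_0$ be a $\pi$-divisible formal $\OO_K$-module of height $n$ and dimension $d$ over an algebraically closed field, and let $\tilde{G}$ be the canonical lift of its universal cover $\varprojlim_\pi G_0$. When $d=1$, deformations of $G_0$ with level structure are classified by Drinfeld's regular local rings $A_m$ \cite{Dr}. Weinstein showed that the completed union $A$ of these rings fits into a Cartesian square of formal schemes
\[
\xymatrix{
\Spf A \ar[r] \ar[d] & \Spf \OO_L \ar[d]^{\theta} \\
\tilde{G}^n \ar[r]_{\det} & \wedge \tilde{G}.
}
\]
Here $L$ is the completed Lubin--Tate extension and $\theta$ is a generator of a Tate module of rank one. This is the main theorem of \cite{W12} for $K$ of positive characteristic, and \cite[Thm.~2.7.3]{W16} for general $K$. The ring $A$ is also the ring of functions bounded by $1$ on the Lubin--Tate space at infinite level. So the theorem says that every such function extends to $\tilde{G}^n$, and that the determinant accounts for all relations.

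In this paper we remove the hypothesis $d=1$. The fiber product depends only on the isogeny class of $G_0$, and it constrains only the determinant. The relevant moduli space is therefore the space $\M$ of deformations {\em up to isogeny, with prescribed determinant $\theta$}, at infinite level. It is a fiber of the determinant map on a moduli space of local shtukas, and for $d=1$ it is the Lubin--Tate space. Our main result (Thm.~\ref{main}) is that the square is Cartesian for every $K$ and every $G_0$, with
\[ A=H^0(\M,\OO^+). \]
When $d>[K:\Q_p]$ we regard $\wedge\tilde{G}$ only as a v-sheaf, and the square is one of v-sheaves. More generally, the theorem holds for every formal $K$-vector space whose slopes lie in an interval $(\nu-1,\nu]$ with $\nu\in\Z$, and the $d$ zeros of $\theta$ may be distinct or may coincide. This brings in classical Rapoport--Zink towers, among them the basic Hilbert--Blumenthal towers for arbitrarily ramified $K$.

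Here is an example with $n=d=2$. Let $K=\FF_q\laurentseries{\pi}$, let $G_0$ be the product of two Lubin--Tate modules, and let $t_1,t_2$ be nonzero topologically nilpotent elements of $L$. For $m=0,1$ put
\[ \beta_m(x,y)=\sum_{i+j=m}x^{q^{-i}}y^{q^{-j}},\qquad f_m=\beta_m(x_1,x_4)-\beta_m(x_2,x_3)-\beta_m(t_1,t_2). \]
Then the ring of functions bounded by $1$ on the surface $\M$ is the quotient of $\OO_L\powerseries{x_1^{1/q^\infty},\dots,x_4^{1/q^\infty}}$ by the closed ideal generated by the $q$-power roots of $f_0$ and $f_1$.

The content of the theorem is integral, and it does not follow formally from a description of the generic fiber. For instance, the closed formal subscheme $x(x-t_1)=0$ of the perfectoid disc has an idempotent on its generic fiber which does not extend. In general the perfectoid Riemann extension theorem of Scholze, Andr\'e and Bhatt (\cite[\S II.3]{Sch15}, \cite{And}, \cite[Thm.~4.2]{Bha}) gives only an almost isomorphism. For $d=1$, Weinstein obtains an exact statement from Drinfeld's moduli problem at finite level. We work at infinite level throughout. We show that bounded functions extend across the points of the special fiber where the determinant is a submersion, that the remaining points have codimension at least two in the total space, and that a Hartogs theorem holds.

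Much is known about generic fibers. Scholze and Weinstein \cite[Thm.~D]{SW13} realize the infinite-level Rapoport--Zink space of any $p$-divisible group as a locally closed subspace of the generic fiber of $\tilde{G}^n$. Hedayatzadeh \cite{Hed} obtains Cartesian squares of generic fibers from all exterior powers of a one-dimensional group. Ivanov and Weinstein \cite{IW} study the fibers of the determinant through the slopes of a tangent bundle on the Fargues--Fontaine curve, and Yang \cite{Yang} uses the determinant to study the Stein property. Our notion of submersion is modeled on \cite{IW} and on the Jacobian criterion of \cite{FS}, and our dimension count is of the kind carried out in \cite{BFH}. To our knowledge, the exact integral statement was previously known only in the Lubin--Tate case.

Two questions remain open here. First, for $d>1$ one can require in addition that $\OO_K$ act on the Lie algebra of a deformation by scalars. This condition is not implied by the determinant condition. We give equations for the resulting subspace in \S\ref{strict}, but there we prove only an almost isomorphism. Second, we do not treat formal vector spaces whose slopes fail to lie in one interval $(\nu-1,\nu]$. These never arise from formal $\OO_K$-modules.

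\subsection{Notation and basic definitions}

The residue field of $K$ is $\FF_q$, of characteristic $p$. We put $[K:\Q_p]=\infty$ if $K$ has characteristic $p$. Fix an algebraically closed field $k\supset\FF_q$. All v-sheaves are on the category of perfectoid spaces over $k$. A {\em geometric field} is an algebraically closed perfectoid field over $k$. We fix the following data.
\begin{itemize}
\item $L$ is a perfectoid field, of either characteristic, with residue field $k$.
\item $V=\OO_{L^\flat}$ has maximal ideal $\gm$, and is made a $k$-algebra by a section of $V\to k$.
\item $\varpi\in\gm$ is a nonzero element with $\varpi^\sharp\mid p$. We also write $\varpi$ for $\varpi^\sharp$.
\item $F$ is an auxiliary field, the completed algebraic closure of $k\laurentseries{s}$.
\end{itemize}

We give $k$ the trivial norm. A Banach $F$-algebra $R$ is a Banach space over the discretely valued field $k\laurentseries{s}$, so for an equivalent norm it has an orthogonal $k$-basis $(e_j)$. For any Banach $k$-algebra $P$ we then have
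\begin{equation}
\label{expansion}
P\hat{\otimes}_kR=\Bigl\{\sum_j g_je_j \Bigm| g_j\in P,\ \norm{g_j}\norm{e_j}\to 0\Bigr\}.
\end{equation}
For $R=F$ we take $e_0=1$. If $P$ and $R$ are perfect with power-multiplicative norms, the tensor product norm satisfies $\norm{g^p}=\norm{g}^p$. Then $P\hat{\otimes}_kR$ is perfectoid, and this norm is its spectral norm.

\section{Formal vector spaces}

\subsection{Formal vector spaces and vector bundles}

For a perfectoid space $S$, let $X_S$ be the Fargues--Fontaine curve attached to $K$ and $S$. For a vector bundle $\G$ on $X_S$, let $\BC(\G)$ be the v-sheaf $S'\mapsto H^0(X_{S'},\G)$. We use the following results from \cite{FF} and \cite[Ch.~II]{FS}.
\begin{itemize}
\item[(F1)] Over a geometric field, every vector bundle is a direct sum of stable bundles $\OO(\lambda)$. We have $H^0(\OO)=K$, $H^0(\OO(\lambda))=0$ for $\lambda<0$, and $H^1(\OO(\lambda))=0$ for $\lambda\geq0$. Each closed point is the divisor of a section of $\OO(1)$, and its residue field is an untilt.
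\item[(F2)] If $S$ is affinoid then $H^2(X_S,\G)=0$. A bundle which is everywhere semistable of slope $0$ has the form $\LL\otimes_K\OO$ for a pro-\'etale $K$-local system $\LL$. Its sheaf of sections is $\LL$, and its $H^1$ vanishes pro-\'etale locally.
\item[(F3)] The map $\abs{X_S}\to\abs{S}$ is closed. The locus in $S$ where all slopes of $\G$ are nonnegative is open.
\item[(F4)] If the slopes of $\G$ are everywhere nonnegative, then locally on $S$, in the analytic topology, $\G$ is a quotient of a bundle which is everywhere semistable of slope $0$ \cite[Prop.~II.3.1]{FS}.
\item[(F5)] If $\E$ is a direct sum of bundles $\OO(\lambda)$ with $0<\lambda\leq[K:\Q_p]$, of total degree $d$, then $\BC(\E)\cong\Spd k\powerseries{x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}}$ \cite[Prop.~II.2.5]{FS}.
\end{itemize}

\begin{defn}
A {\em formal $K$-vector space} of height $n$ and dimension $d$ is a sheaf $\BC(\E)$ as in (F5), with $\E$ of rank $n$ and degree $d$. We call it {\em balanced} if there is an integer $\nu\geq1$ such that all slopes of $\E$ lie in $(\nu-1,\nu]$.
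\end{defn}

In positive characteristic, the sheaves in (F5) are the formal $K$-vector spaces of \cite[\S2.2]{W12}. The universal cover of a $\pi$-divisible formal $\OO_K$-module is a formal $K$-vector space of the same height and dimension, with slopes in $(0,1]$; see \cite[Ch.~4]{FF}, \cite{SW13} and \cite{W12}. It is therefore balanced. Every isoclinic formal $K$-vector space is also balanced.

\subsection{Fields of definition}

For an extension $F_2/F_1$ of geometric fields, let $\tr(F_2/F_1)$ be the transcendence degree of the extension of {\em residue} fields. It is additive in towers. Let $\deg^+\G$ be the sum of the positive slopes of a bundle $\G$, counted with multiplicity. This is the largest degree of a subsheaf of $\G$, so it is subadditive in short exact sequences.

\begin{lemma}
\label{fields}
Let $\G$ be a vector bundle on $X_{F_1}$, with $F_1$ a geometric field.
\begin{enumerate}
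\item Every section of $\G$ over a geometric field $F_2\supset F_1$ is defined over an intermediate geometric field $F'$ with $\tr(F'/F_1)\leq\deg^+\G$.
\item There is a section of $\G$ over some $F_2$ such that every intermediate geometric field of definition $F'$ has $\tr(F'/F_1)\geq\deg^+\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bundle has nonnegative slopes if and only if it is generically generated by its sections. One direction is clear from (F1). For the other, let $\G_1$ be the subbundle generically generated by the sections. Then $H^1(\G_1)=0$, so the quotient by $\G_1$ has no sections. It has nonnegative slopes, so it is zero.

We may assume that $\G$ has nonnegative slopes, and we argue by induction on its degree. In degree $0$ all sections are defined over $F_1$. Otherwise choose $\OO^r\subset\G'\subset\G$, all of the same rank, with $\G/\G'$ of length one. Then $\G'$ has nonnegative slopes, and for every geometric $F'\supset F_1$ we get an exact sequence
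\[ 0\to H^0(X_{F'},\G')\to H^0(X_{F'},\G)\to F'^{\sharp}\to 0. \]
Let $g$ be a section over $F_2$, with image $y\in F_2^\sharp$. Let $F_y$ be the tilt of the completed algebraic closure of $F_1^\sharp(y)$, so that $\tr(F_y/F_1)\leq1$. Choose a lift $g_y$ of $y$ over $F_y$. Then $g$ is defined over $F'$ exactly when $F'\supset F_y$ and the section $g-g_y$ of $\G'$ is defined over $F'$. This proves (1). For (2), take for $y$ the coordinate at a Gauss point, so that $\tr(F_y/F_1)=1$, and choose $g-g_y$ by induction.
\end{proof}

\subsection{The derivative of the determinant}

Let $\BC(\E)$ be balanced, of height $n$ and dimension $d$. We identify a point $u=(u_1,\dots,u_n)$ of $\BC(\E)^n$ with a map $u\from\OO^n\to\E$. Its determinant $u_1\wedge\dots\wedge u_n$ is a section of $\det\E\cong\OO(d)$. The derivative of the determinant at $u$ is the bundle map
\[ \partial_u\from\E^n\to\det\E,\qquad \partial_u(v)=\sum_i u_1\wedge\dots\wedge v_i\wedge\dots\wedge u_n. \]

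\begin{defn}
A geometric point $u$ of $\BC(\E)^n$ is {\em submersive} if $\partial_u$ is surjective and its kernel has nonnegative slopes.
\end{defn}

By (F3) this is an open condition.

\begin{prop}
\label{count}
Let $u$ be a point of $\BC(\E)^n$ over a geometric field containing $F$, and let $F_0$ be the smallest geometric subfield containing $F$ and the coordinates of $u$. If $\det u=0$ and $u$ is not submersive, then
\[ \tr(F_0/F)\leq (n-1)d-1. \]
\end{prop}

\begin{proof}
We work on $X_{F_0}$. Let $\cF\subset\E$ be the saturation of the image of $u$, and let $\N=\E/\cF$. Let $e=\deg\cF$, and let $c\geq1$ be the rank of $\N$. The slopes $\alpha_1,\dots,\alpha_{n-c}$ of $\cF$ lie in $[0,\nu]$. The slopes $\beta_1,\dots,\beta_c$ of $\N$ exceed $\nu-1$. Since $\deg\N$ is an integer, we have $d-e=\deg\N\geq\nu$.

{\em Case 1: $c=1$ and $\OO^n\to\cF$ is surjective.} Locally on the curve $u$ has the matrix $\mathrm{diag}(1,\dots,1,0)$. Hence $\partial_u$ is identified with the natural surjection $\sHom(\OO^n,\E)\to\sHom(\ker u,\N)$. Its kernel is an extension of $\sHom(\cF,\N)$ by $\cF^n$. Both have nonnegative slopes, because $0\leq\alpha_i\leq\nu\leq\deg\N$. Thus $u$ is submersive, and this case does not occur.

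{\em Case 2: $c=1$ and $\OO^n\to\cF$ fails to be surjective at a closed point $y$.} We build a field of definition for $u$ in four steps, bounding the increase of $\tr$ by Lemma~\ref{fields}(1). The surjection $\E\to\N\cong\OO(d-e)$ contributes at most $n(d-e)-d$, since $\E^\vee(d-e)$ has nonnegative slopes. The point $y$ contributes at most $1$. A hyperplane in the fiber $\cF_y$ containing the image of $u$ contributes at most $n-2$. This hyperplane defines a subsheaf $\cF'\subset\cF$ of degree $e-1$, which is generically generated by the $u_i$ and so has nonnegative slopes. The $n$ sections $u_i$ of $\cF'$ contribute at most $n(e-1)$. The total is $(n-1)d-1$.

{\em Case 3: $c\geq2$.} By (F1) we may regard $\cF$ as an abstract bundle defined over $F$. Write $u=\iota u'$ with $\iota\from\cF\to\E$ and $u'\from\OO^n\to\cF$. Apply Lemma~\ref{fields}(2) over $F_0$ to the part of $\sHom(\cF,\cF)$ of positive slope. We get an endomorphism $w$ over some $F_2$. It is nilpotent because it shifts the slope filtration, so $g=1+w$ is invertible. By Lemma~\ref{fields}(1), the pair $(\iota g,g^{-1}u')$ is defined over a field $F'\subset F_2$ with
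\[ \tr(F'/F)\leq\deg^+\sHom(\cF,\E)+ne. \]
Now $u$ is defined over $F'$, so $F'\supset F_0$. Hence $\iota$ and $\iota g$ are both defined over $F'$, and so is $g$. This gives $\tr(F'/F_0)\geq\deg^+\sHom(\cF,\cF)$. Subtracting, and using subadditivity, we find
\[ \tr(F_0/F)\leq ne+\deg^+\sHom(\cF,\N)=ne+(n-c)(d-e)-\sum_{i,j}\min(\alpha_i,\beta_j). \]
For each $i$ we have $\sum_j\min(\alpha_i,\beta_j)\geq\min(\alpha_i,\deg\N)=\alpha_i$. The last sum is therefore at least $e$, and
\[ \tr(F_0/F)\leq(n-1)d-(c-1)(d-e)\leq(n-1)d-1.\qedhere \]
\end{proof}

Let $x_1,\dots,x_{nd}$ be the coordinates on $\BC(\E)^n$, and put $\xi_a=x_a/s$. The inequalities $\abs{\xi_a}\leq1$ define a closed perfectoid ball in $\BC(\E)^n\times\Spa F$. Throughout the paper, local cohomology $H^i_{(h_1,\dots,h_r)}$ means the cohomology of the extended \v{C}ech complex.

\begin{cor}
\label{polys}
There are polynomials $h_1,\dots,h_{d+1}\in k[\xi]$ with the following properties.
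\begin{enumerate}
\item $H^i_{(h_1,\dots,h_{d+1})}(k[\xi])=0$ for $i\leq d$.
\item A point of the ball at which $\det u=0$ and some $\abs{h_j}=1$ is submersive.
\end{enumerate}
\end{cor}

\begin{proof}
The non-submersive points with $\det u=0$ form a closed subset of the ball. The specialization map from the ball to $\Spec k[\xi]$ is spectral, so the image of this subset is pro-constructible. Every point in the closure of the image is therefore a specialization of a point of the image. By Prop.~\ref{count}, the closure has dimension at most $nd-(d+1)$. If it is empty, take $h_j=1$. Otherwise take a regular sequence of length $d+1$ in its ideal.
\end{proof}

\subsection{Small sections}

Let $S$ be affinoid perfectoid over $F$, and let $\G$ be a vector bundle on $X_S$. The curve $X_S$ is obtained by gluing the ends of the affinoid annulus $Y_{S,[1,q]}$, where radii are measured using $s$. On this annulus, fix a split embedding of $\G$ into a trivial bundle. For every affinoid perfectoid $S'\to S$, the spectral norm of $Y_{S',[1,q]}$, normalized by $\abs{\pi}=1/q$, then makes $H^0(X_{S'},\G)$ a $K$-Banach space.

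The norm of a section $g$ is the supremum of the norms $\norm{g_z}$ at the points $z\in S'$. The function $z\mapsto\norm{g_z}$ is continuous, as one sees by approximating with finite sums $\sum[a_i]\pi^i$. Multilinear maps of bundles on $X_S$ are bounded by constants independent of $S'$.

\begin{lemma}
\label{small}
An open subsheaf of $\BC(\G)$ which contains the zero section contains all geometric points of norm at most $\epsilon$, for some $\epsilon>0$.
\end{lemma}

\begin{proof}
Otherwise there are geometric points $S_j=\Spa(F_j,F_j^+)\to S$ and sections $g_j$ over $S_j$ which do not factor through the open subsheaf, with $\norm{g_j}\to0$. Let $R^+=\prod_jF_j^+$ and $S'=\Spa(R^+[1/s],R^+)$. The $S_j$ are disjoint open and closed subspaces of $S'$. The sum $g=\sum g_j$ converges over $S'$ and vanishes outside $\bigcup_j S_j$. The preimage under $g$ of the complement of our open subsheaf is closed, hence quasicompact. But it is covered by the $S_j$ and meets each of them, a contradiction.
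\end{proof}

By a {\em tower} over an affinoid perfectoid space we mean the limit of a sequence of surjective finite \'etale covers. A countable composite of towers is a tower, because a finite \'etale cover of the limit descends to a finite stage.

\begin{lemma}
\label{lifting}
Let $0\to\LL\otimes\OO\to\T\xrightarrow{\ell}\G\to0$ be an exact sequence of bundles on $X_S$, with $\LL$ a $K$-local system, and let $z\in S$. After shrinking $S$ around $z$, there is a constant $c_1$ with the following property. Let $S'\to S$ be affinoid perfectoid, and let $g$ be a section of $\G$ over $S'$ with $\norm{g}\leq\abs{\pi}^j$. Then there are a tower $S''\to S'$ and a section $w$ of $\T$ over $S''$ with
\[ \ell(w)=g,\qquad\norm{w}\leq c_1\abs{\pi}^j. \]
Moreover, any map to $S'$ along which $g$ vanishes lifts to a map to $S''$ along which $w$ vanishes.
\end{lemma}

\begin{proof}
By (F2), $\BC(\T)\to\BC(\G)$ is an $\LL$-torsor. The nonzero norms of elements of the geometric stalk $\LL_z$ form a discrete subset of $\mathbb{R}_{>0}$. Choose $r>0$ outside this set. Let $\Omega\subset\BC(\T)$ be the open subgroup of points of norm $<r$, and let $\Lambda=\Omega\cap\LL$. On a cover where $\LL$ is constant, the norm on $\LL$ varies continuously. So the locus where $r$ is not a norm is open, and on this locus $\Lambda$ is a local system of $\OO_K$-lattices. Shrink $S$ into this locus.

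Now $\Omega\to\ell(\Omega)$ is a $\Lambda$-torsor. The subsheaf $\ell(\Omega)$ is open, since its preimage $\Omega+\LL$ is. By Lemma~\ref{small} it contains all points of norm at most $\abs{\pi}^{j_1}$ for some $j_1$. Let $S''$ be the pullback of $\Omega$ along $\pi^{j_1-j}g$, and let $w$ be $\pi^{j-j_1}$ times the tautological section. This works with $c_1=r\abs{\pi}^{-j_1}$. The last assertion holds because $0\in\Omega$.
\end{proof}

\section{Closed formal subschemes and bounded functions}

\subsection{Saturated modules}

\begin{defn}
A $V$-module $N$ is {\em saturated} if $N\to\Hom_V(\gm,N)$ is bijective. We use the same term for $\OO_L$-modules.
\end{defn}

Direct summands of saturated modules are saturated. If $N$ is torsion-free, then $\Hom_V(\gm,N)=\{f\in N[1/\varpi] : \gm f\subset N\}$. In that case $N$ is saturated if and only if no nonzero element of $N/\varpi$ is killed by $\gm$.

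Let $\DD_M\subset\Spd V\times\Spa F$ be the affinoid perfectoid subspace $\abs{\varpi}\leq\abs{s}^M$. Its ring of functions is $V\hat{\otimes}_kF$, where $V$ is normed so that $\abs{\varpi}=\abs{s}^M$.

\begin{lemma}
\label{towers}
Let $S$ be affinoid perfectoid over $F$, and let $\tilde{S}\to S\times_F\DD_M$ be a tower. Then $\OO(\tilde{S})$ is saturated, for the $V$-module structure coming from $\DD_M$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{expansion}, $R_0=\OO(S\times_F\DD_M)$ is a $V$-module of the form $\{(a_j) : a_j\in V,\ \abs{a_j}w_j\to0\}$, for some weights $w_j>0$. Every module of this form is saturated. The module $c_0(R_0)$ of null sequences in $R_0$ is again of this form. So it is enough to show that $\OO(\tilde{S})$ is a direct summand of $c_0(R_0)$.

Let $R_0\subset R_1\subset\cdots$ be the rings of the tower, with their spectral norms. We use almost purity \cite{Sch12} twice. First, the trace $R_{j+1}^\circ\to R_j^\circ$ is almost surjective, so there is an $R_j$-linear retraction $R_{j+1}\to R_j$ of norm at most $1+2^{-j}$. Composing these gives uniformly bounded retractions $\rho_j\from\OO(\tilde{S})\to R_j$, and $\rho_j(f)\to f$ for every $f$. Put $\rho_{-1}=0$. The map $f\mapsto(\rho_jf-\rho_{j-1}f)_j$ takes values in the null sequences in $\prod_jR_j$, and summation is a left inverse. Second, $R_j^\circ$ is almost finite projective over $R_0^\circ$. So the identity of $R_j$ factors through a finite free $R_0$-module by maps of norm at most $2$. Together these give the required splitting.
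\end{proof}

\subsection{Zero loci}
\label{zeroloci}

Let $P=V\powerseries{x_1^{1/p^\infty},\dots,x_N^{1/p^\infty}}$, with its $(\varpi,x)$-adic topology. This topology is defined by the Gauss norm with $\abs{\varpi}=\abs{x_a}=\abs{s}$. Let
\[ \BB=\{\abs{\varpi}\leq\abs{s},\ \abs{x_a}\leq\abs{s}\}\subset\Spd P\times\Spa F. \]
This is an affinoid perfectoid space, with ring of functions $T=P\hat{\otimes}_kF$.

Let $\G$ be a direct sum of bundles $\OO(\lambda)$, and let $\phi\from\Spd P\to\BC(\G)$ be a morphism. Let $\cZ\subset\Spd P$ be its zero locus, and let $Z\subset\BB$ be the preimage of $\cZ$. Let $J\subset P$ be the ideal of functions vanishing on $\cZ$, and put $B=P/J$. The ideal $J$ is closed and stable under $p$th roots, so $B$ is complete and perfect.

\begin{prop}
\label{repr}
We have $\cZ=\Spd B$, and $Z$ is affinoid perfectoid with $\OO(Z)=B\hat{\otimes}_kF$. Furthermore, $J$ is the only closed ideal which is stable under $p$th roots and has zero locus $\cZ$.
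\end{prop}

\begin{proof}
Choose distinct closed points $y_i\in X_F$ such that $\G(-\sum y_i)$ has negative slopes. Then $\phi$ vanishes exactly where its fibers at the $y_i$ vanish. Over $\BB$, the fiber at $y_i$ is a tuple of elements of an untilt of $T$. The zero locus of such a tuple is affinoid perfectoid, and the restriction map on functions is surjective both before and after tilting \cite[Thm.~7.4, Rem.~7.5]{BS22}. Treating the $y_i$ in turn, we find that $Z$ is affinoid perfectoid and that $T\to\OO(Z)$ is surjective. Let $J_F$ be the kernel.

Let $z\from P\to\OO_{F'}$ be a continuous $k$-algebra map, with $F'$ a geometric field. After raising the norm of $F'$ to a power, we may assume that $z$ is contractive. We obtain a map
\[ T\to F'\hat{\otimes}_kF,\qquad\sum g_je_j\mapsto\sum z(g_j)e_j, \]
and hence a map from a v-cover of $\Spa F'$ to $\BB$. It lands in $Z$ if and only if $z$ lies in $\cZ$. Thus $z$ lies in $\cZ$ if and only if it kills all the coefficients $g_j$ of all elements of $J_F$. Since vanishing of functions and of sections can be tested on such points $z$, these coefficients lie in $J$, and $\cZ$ is the zero locus of $J$. We also get $J_F\subset J\hat{\otimes}_kF$, and the reverse inclusion is clear. By Eq.~\eqref{expansion}, $\OO(Z)=B\hat{\otimes}_kF$.

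Let $J'\subset J$ be another ideal as in the statement. Then $(P/J')\hat{\otimes}_kF$ is perfectoid, and an element of $J$ vanishes at all of its points. That element is therefore zero in $P/J'$.
\end{proof}

The same computation shows that every function on $\Spd P$ lies in $P$: if its restriction to $\BB$ is $\sum g_je_j$, then it agrees with $g_0$ at every $z$. In particular, a morphism of v-sheaves from $\Spd P$ to a formal vector space is a morphism of formal schemes.

\subsection{Bounded functions on the generic fiber}

Let $P^\sharp=\OO_L\powerseries{x_1^{1/p^\infty},\dots,x_N^{1/p^\infty}}$ and $B^\sharp=W(B)\otimes_{W(V)}\OO_L$ be the untilts of $P$ and $B$. Then $B^\sharp$ is a perfectoid quotient of $P^\sharp$, and $B^\sharp/\varpi=B/\varpi$. Tilting is compatible with completions and completed tensor products \cite[Prop.~2.1.11]{CS}; in particular $B^\sharp$ is $(\varpi,x)$-adically complete. Let $\cZ_\eta\subset\cZ$ be the locus $\varpi\neq0$, regarded as a perfectoid space over $L$.

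Part (1) of the next proposition is a form of the perfectoid Riemann extension theorem. Its proof follows the idea of \cite[Thm.~4.2]{Bha}.

\begin{prop}
\label{almost}
Consider the restriction map $B^\sharp\to H^0(\cZ_\eta,\OO^+)$.
\begin{enumerate}
\item Its kernel and cokernel are killed by the maximal ideal of $\OO_L$.
\item If $B$ is saturated, it is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P_r=\OO_L\langle(x/\varpi^{1/p^r})^{1/p^\infty}\rangle$, and let $B_r$ be the $\varpi$-adic completion of $P_r\otimes_{P^\sharp}B^\sharp$. This ring is perfectoid. It is therefore almost isomorphic to the ring of integral functions on the affinoid $\abs{x_a}\leq\abs{\varpi}^{1/p^r}$ in $\cZ_\eta$. These affinoids exhaust $\cZ_\eta$, so for (1) it suffices to treat the map $B^\sharp\to\varprojlim_rB_r$.

Fix $\epsilon>0$ in $\Z[1/p]$. Let $I_M\subset P^\sharp$ be the open ideal generated by $\varpi^M$ and the monomials $x^\alpha$ of total degree $\abs{\alpha}\geq M$. For $M\leq\epsilon p^r$, the formula
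\[ \sum_\alpha a_\alpha x^\alpha\mapsto\sum_{\abs{\alpha}<M}\varpi^\epsilon a_\alpha x^\alpha \]
defines a $P^\sharp$-linear map $P_r\to P^\sharp/I_M$. These maps induce compatible maps $B_r\to B^\sharp/I_M$, and hence a map $\lambda\from\varprojlim B_r\to B^\sharp$. The composite $B^\sharp\to\varprojlim B_r\to B^\sharp$ is multiplication by $\varpi^\epsilon$. For $r>r_0$, both $I_M$ and the discarded terms become divisible by $\varpi^{M/p^{r_0+1}}$ in $P_{r_0}$. Letting $M\to\infty$, we see that the other composite is also multiplication by $\varpi^\epsilon$. This proves (1).

Suppose that $B$ is saturated. The $\varpi$-torsion of a perfect $V$-algebra is killed by $\gm$, so $B$ is torsion-free. Then $B^\sharp$ is torsion-free as well. Indeed, if $L$ has characteristic $0$ and $\omega$ generates the kernel of $W(V)\to\OO_L$, then the $p$-torsion of $W(B)/\omega$ equals the $\omega$-torsion of $W(B)/p$. Since $B^\sharp/\varpi=B/\varpi$, the module $B^\sharp$ is saturated. Write $\gm_L$ for the maximal ideal of $\OO_L$. By (1), the composite
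\[ B^\sharp\to H^0(\cZ_\eta,\OO^+)\to\Hom\bigl(\gm_L,H^0(\cZ_\eta,\OO^+)\bigr) \]
is bijective. The second arrow is injective, so the first is bijective.
\end{proof}

\section{The deformation problem at infinite level}

\subsection{Deformations with prescribed determinant}
\label{moduli}

Let $\BC(\E)$ be a formal $K$-vector space of height $n$ and dimension $d$, and fix an isomorphism $\det\E\cong\OO(d)$. Let $\tilde{G}=\Spf\OO_L\powerseries{x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}}$ be its lift to $\OO_L$; the associated v-sheaf is $\BC(\E)\times\Spd V$. Let $\wedge\tilde{G}=\BC(\det\E)\times\Spd V$. By (F5), this too comes from a formal scheme over $\OO_L$ when $d\leq[K:\Q_p]$.

Fix nonzero sections $t_1,\dots,t_d$ of $\OO(1)$ on $X_{L^\flat}$, and put $\theta=t_1\cdots t_d$. If $L$ is algebraically closed, every nonzero section of $\OO(d)$ has this form, by (F1). Under (F5), each $t_i$ corresponds to an element of $\gm$. So $\theta$ extends to a section of $\wedge\tilde{G}$ over $\Spd V$, which vanishes where $\varpi=0$.

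\begin{defn}
Let $\M$ be the functor which sends a perfectoid space $S$ over $L$ to the set of maps $u\from\OO^n\to\E$ on $X_{S^\flat}$ with $\det u=\theta$. Let $A=H^0(\M,\OO^+)$.
\end{defn}

By \S\ref{zeroloci}, $\M$ is a perfectoid space. We recall its relation to the usual towers. Suppose $L$ is algebraically closed, and let $\sum d_y[y]$ be the divisor of $\theta$. A modification from $\OO^n$ to $\E$ at the points $y$ is bounded by the coweights $(d_y,0,\dots,0)$ exactly when it is a morphism whose determinant has this divisor. Such modifications form the moduli space of local shtukas for $\GL_n$ at infinite level, with legs at the points $y$ \cite[Lect.~23]{SW20}. That space is thus $\underline{K^\times}\times\M$. For the comparison with the inverse limits of the Rapoport--Zink towers and their equal characteristic analogues, see \cite{SW13}, \cite[Lect.~24]{SW20} and \cite[\S4]{LH}.

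\subsection{The main theorem}

\begin{Theorem}
\label{main}
Let $K$ be any nonarchimedean local field, and assume that $\BC(\E)$ is balanced. For example, it may be the universal cover of any $\pi$-divisible formal $\OO_K$-module over $k$.
\begin{enumerate}
\item The restriction map $\OO_L\powerseries{x_1^{1/p^\infty},\dots,x_{nd}^{1/p^\infty}}\to A$ is surjective. The ring $A$ is local, perfectoid and $(\varpi,x)$-adically complete.
\item The diagram
\[
\xymatrix{
\Spf A \ar[r] \ar[d] & \Spf \OO_L \ar[d]^{\theta} \\
\tilde{G}^n \ar[r]_{\det} & \wedge \tilde{G}
}
\]
is a Cartesian diagram of v-sheaves. If $d\leq[K:\Q_p]$, in particular if $K$ has positive characteristic, it is a Cartesian diagram of formal schemes.
\end{enumerate}
\end{Theorem}

Apply \S\ref{zeroloci} with $N=nd$ and $\phi=\det-\theta$. The fiber product is then $\cZ=\Spd B$, and $\cZ_\eta=\M$. By Prop.~\ref{almost}, the task is to show that $B$ is saturated. Let $h_1,\dots,h_{d+1}$ be the polynomials of Cor.~\ref{polys}, let $h_0=\varpi/s$, and put
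\[ U=\bigcup_{j=0}^{d+1}\{\abs{h_j}=1\}\subset Z. \]
We will prove two facts.
\begin{enumerate}
\item Restriction from $Z$ to $U$ is bijective on functions.
\item The $V$-module $\OO(U)$ is saturated.
\end{enumerate}

\subsection{Functions extend from $U$ to $Z$}

\begin{prop}
\label{hartogs}
The map $\OO(Z)\to\OO(U)$ is bijective.
\end{prop}

\begin{proof}
In this proof, ``almost'' refers to the maximal ideal of $\OO_F$. Write $\mathbf{h}=(h_0,\dots,h_{d+1})$. Say that an affinoid perfectoid $W\subset\BB$ has property (H) if $H^i_{\mathbf{h}}(\OO(W)^\circ/s)$ is almost zero for $i=0,1$. This property passes to open and closed subspaces. It also passes to cofiltered intersections, because $\OO^+/s$ turns these into filtered colimits.

{\em Step 1.} Let $W\subset\BB$ be defined by $d$ inequalities $\abs{g_i}\leq\abs{s}^M$ with $g_i\in T$. We show that $W$ has property (H). After rescaling we may assume that $g_i\in T^\circ$ and $M\geq0$. Put
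\[ T'=T^\circ[w_1^{1/p^\infty},\dots,w_d^{1/p^\infty}],\qquad T''=T'/\bigl((s^Mw_i-g_i)^{1/p^\infty}\bigr)_{i=1,\dots,d}. \]
Then $T''/s$ is almost isomorphic to $\OO(W)^\circ/s$ \cite[Lemma~6.4]{Sch12}. In a perfect ring, an ideal $(f^{1/p^\infty})$ is a filtered colimit of free modules of rank one; see the proof of \cite[Lemma~3.16]{BS17}. Hence $T''$ has flat dimension at most $d$ over $T'$. Its $s$-torsion is almost zero because it is perfect. So there is an almost isomorphism
\begin{equation}
\label{basechange}
T''\otimes^{\mathbf{L}}_{T'}R\Gamma_{\mathbf{h}}(T'/s)\to R\Gamma_{\mathbf{h}}(T''/s).
\end{equation}
Let $T_0=V\hat{\otimes}_kF$. Then
\[ T'/s=(T_0^\circ/s)\otimes_kk[\xi^{1/p^\infty},w^{1/p^\infty}]. \]
Multiplication by $h_0$ is an isometry of $T_0$, so $h_0$ is a nonzerodivisor in the first factor. The second factor is flat over $k[\xi]$. By Cor.~\ref{polys}(1), the complex $R\Gamma_{\mathbf{h}}(T'/s)$ has cohomology only in degrees $\geq d+2$. The left side of Eq.~\eqref{basechange} therefore has cohomology only in degrees $\geq2$, as required.

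{\em Step 2.} We show that $Z$ has property (H). Choose $d$ distinct closed points $y_i\in X_F$, and let $Z'\subset\BB$ be the locus where $\det u-\theta$ vanishes at every $y_i$. The value at $y_i$ is an element $f_i$ of an untilt of $T$. By the approximation lemma \cite[Cor.~6.7]{Sch12}, the inequality $\abs{f_i}\leq\abs{s^\sharp}^M$ is equivalent to an inequality $\abs{g_{i,M}}\leq\abs{s}^M$ with $g_{i,M}\in T$. Thus $Z'$ is a decreasing intersection of subspaces as in Step 1, and has property (H). On $Z'$, the section $\det u-\theta$ lies in $\OO(d)(-\sum y_i)\cong\OO$, so it is a continuous function $\abs{Z'}\to K$. Its zero locus $Z$ is a decreasing intersection of open and closed subspaces of $Z'$. Hence $Z$ has property (H).

{\em Step 3.} Let $R=\OO(Z)^\circ$. By induction on $M$, property (H) gives an almost exact sequence
\[ 0\to R/s^M\to\prod_j(R/s^M)[1/h_j]\to\prod_{i<j}(R/s^M)[1/h_ih_j]. \]
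Take the limit over $M$ and invert $s$. The last two terms become the start of the \v{C}ech complex of $\OO$ for the given covering of $U$. The proposition follows.
\end{proof}

\subsection{$\OO(U)$ is saturated}

The next proposition moves a family of submersive points in the direction of $\Spd V$, after passing to a tower.

\begin{prop}
\label{newton}
Let $z\in Z$ be a point at which $\varpi=0$ and $u$ is submersive. Let $W\subset Z$ be an open neighborhood of $z$. Then there is an open neighborhood $S\subset W$ of $z$ such that the restriction map $\OO(W)\to\OO(S)$ factors $V$-linearly through a saturated module.
\end{prop}

\begin{proof}
{\em The linear data.} Choose an affinoid neighborhood $S_0\subset W$ of $z$ on which $u$ is submersive. By (F4) and (F2), after shrinking $S_0$ there is a surjection $\LL\otimes\OO\to\ker\partial_u$ for some local system $\LL$. Since $H^2$ vanishes on $X_{S_0}$, the class of the extension $0\to\ker\partial_u\to\E^n\to\det\E\to0$ lifts along this surjection. We obtain an exact sequence and a map
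\[ 0\to\LL\otimes\OO\to\T\xrightarrow{\ell}\det\E\to0,\qquad\iota\from\T\to\E^n, \]
with $\partial_u\circ\iota=\ell$. Shrink $S_0$ so that Lemma~\ref{lifting} applies, with constant $c_1$. For a section $v$ of $\T$, write
\[ \det(u+\iota v)=\det u+\ell(v)+Q(v). \]
The remainder $Q$ is a sum of multilinear terms of degree at least $2$. So there is a constant $c_2$ such that, over every affinoid perfectoid space over $S_0$,
\begin{equation}
\label{quadratic}
\norm{Q(v+w)-Q(v)}\leq c_2\max(\norm{v},\norm{w})\norm{w}\qquad\text{if }\norm{v},\norm{w}\leq1.
\end{equation}

{\em The neighborhood.} Write $W=W'\cap Z$ with $W'\subset\BB$ open. For $M\geq1$, let $S_M\subset S_0$ be the locus $\abs{\varpi}\leq\abs{s}^M$, which contains $z$. Let $S_M'=S_M\times_F\DD_M$. This space has two maps $\pr_1,\pr_2$ to $\Spd V$. Let $\theta_1,\theta_2$ be the pullbacks of $\theta$, so that $\det u=\theta_1$. On $\bigcap_MS_M'$ both maps factor through $\Spd k$, so they agree there. By quasicompactness, the norm of $\theta_2-\theta_1$ over $S_M'$ tends to $0$, and $(u,\pr_2)$ maps $S_M'$ into $W'$ for large $M$. By Lemma~\ref{small} there is then an $\epsilon\in(0,1]$ such that, for all large $M$, the point $(u+\iota v,\pr_2)$ lies in $W'$ whenever $v$ is a point of $\BC(\T)$ over $S_M'$ with $\norm{v}\leq\epsilon$.

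Choose $j$ with $c_1\abs{\pi}^j\leq\epsilon$ and $c_2c_1^2\abs{\pi}^j\leq\abs{\pi}$. Then fix $M$ as above, so large that $\norm{\theta_2-\theta_1}\leq\abs{\pi}^j$ over $S_M'$. Put $S=S_M$, and let $\sigma_0\from S\to S_M'$ be the graph of the natural map $S\to\DD_M$.

{\em The iteration.} Put $E(v)=\theta_2-\det(u+\iota v)$. We construct towers $\cdots\to S^{(1)}\to S^{(0)}=S_M'$, compatible lifts $\sigma_i\from S\to S^{(i)}$ of $\sigma_0$, and sections $v_i$ of $\T$ over $S^{(i)}$, such that
\[ \norm{v_i}\leq c_1\abs{\pi}^j,\qquad\norm{E(v_i)}\leq\abs{\pi}^{j+i},\qquad\sigma_i^*v_i=0. \]
Start with $v_0=0$. Given $v_i$, note that $\sigma_i^*E(v_i)=0$. Lemma~\ref{lifting} provides $S^{(i+1)}$, $\sigma_{i+1}$ and a section $w$ with
\[ \ell(w)=E(v_i),\qquad\norm{w}\leq c_1\abs{\pi}^{j+i},\qquad\sigma_{i+1}^*w=0. \]
Put $v_{i+1}=v_i+w$. Then $E(v_{i+1})=Q(v_i)-Q(v_i+w)$. By Eq.~\eqref{quadratic} its norm is at most $c_2c_1^2\abs{\pi}^{2j+i}\leq\abs{\pi}^{j+i+1}$.

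Let $\tilde{S}=\varprojlim S^{(i)}$. The $v_i$ converge over $\tilde{S}$ to a section $v$ with $\norm{v}\leq\epsilon$ and $\det(u+\iota v)=\theta_2$. Hence $\gamma=(u+\iota v,\pr_2)$ maps $\tilde{S}$ into $W$. The $\sigma_i$ give a map $\sigma\from S\to\tilde{S}$, and $\gamma\circ\sigma$ is the inclusion $S\subset W$. If $V$ acts on $\OO(\tilde{S})$ through $\pr_2$, then $\gamma^*$ and $\sigma^*$ are $V$-linear, and $\OO(\tilde{S})$ is saturated by Lemma~\ref{towers}.
\end{proof}

\begin{cor}
\label{Usat}
The $V$-module $\OO(U)$ is saturated.
\end{cor}

\begin{proof}
The assignment $W\mapsto\Hom_V(\gm,\OO(W))$ is a sheaf on $U$. We must show that the natural map from $\OO_U$ to this sheaf is bijective on stalks. This is clear at points where $\varpi\neq0$. At a point of $U$ where $\varpi=0$, we have $\det u=\theta=0$ and $\abs{h_j}=1$ for some $j\geq1$. By Cor.~\ref{polys}(2) the point is submersive. Prop.~\ref{newton} then gives both injectivity and surjectivity on the stalk.
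\end{proof}

\subsection{The isomorphism $B^\sharp\to A$}

\begin{proof}[Proof of Thm.~\ref{main}]
By Prop.~\ref{hartogs} and Cor.~\ref{Usat}, the module $\OO(Z)$ is saturated. By Prop.~\ref{repr} and Eq.~\eqref{expansion}, $B$ is a direct summand of $\OO(Z)$ as a $V$-module. So $B$ is saturated, and Prop.~\ref{almost} shows that $B^\sharp\to A$ is an isomorphism. The ring $B^\sharp$ is a complete perfectoid quotient of the local ring $P^\sharp$. It is nonzero because $\cZ$ contains the point $u=0$, $\varpi=0$. This proves (1), and also (2) for v-sheaves.

Suppose $d\leq[K:\Q_p]$. Then $\det$ and $\theta$ are morphisms of formal schemes, by the remark after Prop.~\ref{repr}. Let $\delta_i\in P$ and $\vartheta_i\in V$ be their coordinates. The fiber product of formal schemes is the formal spectrum of the untilt of $P/J'$, where $J'$ is the closed ideal generated by the elements $(\delta_i-\vartheta_i)^{1/p^r}$. By Prop.~\ref{repr} we have $J'=J$.
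\end{proof}

\begin{cor}
The fiber product in Thm.~\ref{main} is flat over $\OO_L$. The space $\M$ is nonempty and connected.
\end{cor}

\begin{proof}
The ring $A$ is torsion-free and local, and it contains every idempotent function on $\M$.
\end{proof}

For earlier results on connected components of local Shimura varieties, obtained by other methods, see \cite{Chen} and \cite{GL}.

\section{Some special cases}

\subsection{Dimension one}

Let $G_0$ have dimension $1$. Let $L$ be the completed Lubin--Tate extension, and let $\theta$ generate the Tate module of the height one formal module. As recalled in \S\ref{moduli}, $\M$ is then the inverse limit of the generic fibers of the $\Spf A_m$. Let $I$ be the maximal ideal of $A_0$, and let $A'$ be the $I$-adic completion of $\varinjlim A_m$. The following proposition shows that Thm.~\ref{main} contains the theorems of \cite{W12} and \cite{W16} quoted in the introduction.

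\begin{prop}
The natural map $A'\to A$ is an isomorphism of topological rings.
\end{prop}

\begin{proof}
The universal level structure and its determinant give a map $P^\sharp\to A'$. Its composite with $A'\to A$ is surjective by Thm.~\ref{main}, so $A'\to A$ is surjective.

Let $a$ lie in the kernel. Given $M\geq n$, choose $m$ and $a_M\in A_m$ with $a-a_M\in I^MA'$. Then $\abs{a_M}\leq\abs{I}^M$ at every rank one point of the generic fiber of $\Spf A_m$, because such a point lifts to $\M$. These points include the Rees valuations of $IA_m$. So $a_M$ is integral over $I^MA_m$. The ring $A_m$ is regular and $I$ has $n$ generators. The Brian\c{c}on--Skoda theorem \cite{LS} therefore gives $a_M\in I^{M-n+1}A_m$. As $M$ is arbitrary, $a=0$.

Finally, both topologies are defined by finitely generated ideals whose radical is the maximal ideal.
\end{proof}

\subsection{Equations in positive characteristic}

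Let $K=\FF_q\laurentseries{\pi}$, let $L$ have characteristic $p$, and let $\E$ be semistable of any rank $n$ and any degree $d\geq1$. A section of $\E$ is a series $\sum_{i\in\Z}x_ie_i$, where $e_0,\dots,e_{n-1}$ is a basis, $e_{i+n}=\pi e_i$, and $x_{i+d}=x_i^{1/q}$. So $\tilde{G}^n$ has coordinates $x_{j,i}$ with $0\leq j<n$ and $0\leq i<d$, and we define $x_{j,i}$ for all $i$ by the same rule. A section of $\det\E$ has as coordinates its coefficients of $\pi^me_0\wedge\dots\wedge e_{n-1}$ for $0\leq m<d$. Let $\vartheta_m$ be the coordinates of $\theta$. Those of the determinant are
\[ \delta_m=\sum_{a_0+\dots+a_{n-1}=m}\det\bigl(x_{j,\,l+na_l}\bigr)_{0\leq j,l<n}, \]
where the $a_l$ run over $\Z$. In these terms Thm.~\ref{main} reads as follows.

\begin{cor}
The ring $H^0(\M,\OO^+)$ is the quotient of $\OO_L\powerseries{x_{j,i}^{1/q^\infty}}$ by the closed ideal generated by the elements $(\delta_m-\vartheta_m)^{1/q^r}$, for $0\leq m<d$ and $r\geq0$.
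\end{cor}

\subsection{Rapoport--Zink spaces of EL type}

Let $K$ be a finite extension of $\Q_p$, and let $L$ be algebraically closed of characteristic $0$. Let $H$ be an isoclinic $p$-divisible group over $k$, of height $n[K:\Q_p]$ and dimension $d\geq1$, with an action of $\OO_K$. Let $\Phi$ be a set of $d$ distinct embeddings $K\to L$. Consider the Rapoport--Zink tower of deformations of $H$ for which $K$ acts on the rational Lie algebra by $\bigoplus_{\tau\in\Phi}\tau$. The Hilbert--Blumenthal case is $n=2$, with $\Phi$ the set of all embeddings.

\begin{cor}
Let $\M$ be a fiber of the determinant map on this tower, at infinite level and over $L$. Then $\Spf H^0(\M,\OO^+)$ is the corresponding fiber of the morphism of formal schemes $\det\from\tilde{H}^n\to\wedge\tilde{H}$, where the exterior power is taken over $K$.
\end{cor}

\begin{proof}
The curve for $K$ is the base change to $K$ of the curve for $\Q_p$. On it, $H$ defines a semistable bundle $\E$ of rank $n$ and degree $d\leq[K:\Q_p]$, with $\BC(\E)=\tilde{H}$. The points $y_\tau$ above the point defined by $L$ are indexed by the embeddings $\tau$. By \cite[Thm.~6.5.4]{SW13}, in the form given in \cite[\S3.2]{IW}, the infinite-level space classifies injections $\OO^n\to\E$ whose cokernel has length one at each $y_\tau$ with $\tau\in\Phi$, and vanishes elsewhere. This says exactly that the determinant has divisor $\sum_{\tau\in\Phi}[y_\tau]$. So $\M$ is one of the spaces of \S\ref{moduli}, and Thm.~\ref{main} applies.
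\end{proof}

\subsection{Strict deformations}
\label{strict}

Suppose that the slopes of $\E$ lie in $(0,1)$ and that $\theta=t^d$. Let $\M^{\mathrm{str}}\subset\M$ be the locus where $t$ kills the cokernel of $u$. For $K=\Q_p$, with $t$ defining the untilt $L$, this is a fiber of the determinant map on the Rapoport--Zink tower of $G_0$ without extra structure. The condition on $u$ means that there is a unique map $u'\from\E\to\OO(1)^n$ with $u'u=t$. Such a map is an $n$-tuple in the dual formal vector space $\BC(\E^\vee(1))$, whose lift we call $\tilde{G}^\vee$.

\begin{prop}
The equations $u'u=t$ and $\det u=t^d$ define a closed formal subscheme $\Spf B^{\mathrm{str}}$ of $\tilde{G}^n\times(\tilde{G}^\vee)^n$, with $B^{\mathrm{str}}$ perfectoid and with generic fiber $\M^{\mathrm{str}}$. The kernel and cokernel of $B^{\mathrm{str}}\to H^0(\M^{\mathrm{str}},\OO^+)$ are killed by the maximal ideal of $\OO_L$.
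\end{prop}

\begin{proof}
Apply Prop.~\ref{repr} and Prop.~\ref{almost}(1) to $\phi=(u'u-t,\det u-t^d)$.
\end{proof}

We do not claim that this map is an isomorphism. Here the number of equations exceeds the codimension, so the proof of Prop.~\ref{hartogs} does not apply.

\begin{thebibliography}{SW20}

\bibitem[And]{And} Y.~Andr\'e, {\em Le lemme d'Abhyankar perfecto\"ide}, Publ. Math. IH\'ES 127 (2018).

\bibitem[Bha]{Bha} B.~Bhatt, {\em On the direct summand conjecture and its derived variant}, Invent. Math. 212 (2018).

\bibitem[BS17]{BS17} B.~Bhatt and P.~Scholze, {\em Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[BS22]{BS22} B.~Bhatt and P.~Scholze, {\em Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[BFH+]{BFH} C.~Birkbeck, T.~Feng, D.~Hansen, S.~Hong, Q.~Li, A.~Wang and L.~Ye, {\em Extensions of vector bundles on the Fargues--Fontaine curve}, J. Inst. Math. Jussieu 21 (2022).

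\bibitem[\v{C}S]{CS} K.~\v{C}esnavi\v{c}ius and P.~Scholze, {\em Purity for flat cohomology}, Ann. of Math. 199 (2024).

\bibitem[Che]{Chen} M.~Chen, {\em Composantes connexes g\'eom\'etriques de la tour des espaces de modules de groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[Dri]{Dr} V.~G.~Drinfeld, {\em Elliptic modules}, Mat. Sb. 94 (1974).

\bibitem[FF]{FF} L.~Fargues and J.-M.~Fontaine, {\em Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[FS]{FS} L.~Fargues and P.~Scholze, {\em Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GL]{GL} I.~Gleason and J.~Louren\c{c}o, {\em On the connectedness of $p$-adic period domains}, arXiv:2210.08625.

\bibitem[Hed]{Hed} M.~H.~Hedayatzadeh, {\em A Cartesian diagram of Rapoport--Zink towers over universal covers of $p$-divisible groups}, arXiv:1908.09877.

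\bibitem[IW]{IW} A.~Ivanov and J.~Weinstein, {\em The smooth locus in infinite-level Rapoport--Zink spaces}, arXiv:1903.04588.

\bibitem[LH]{LH} S.~D.~Li-Huerta, {\em Local-global compatibility over function fields}, arXiv:2301.09711.

\bibitem[LS]{LS} J.~Lipman and A.~Sathaye, {\em Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. 28 (1981).

\bibitem[Sch12]{Sch12} P.~Scholze, {\em Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).

\bibitem[Sch15]{Sch15} P.~Scholze, {\em On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).

\bibitem[SW13]{SW13} P.~Scholze and J.~Weinstein, {\em Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).

\bibitem[SW20]{SW20} P.~Scholze and J.~Weinstein, {\em Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207, Princeton, 2020.

\bibitem[Wei12]{W12} J.~Weinstein, {\em Formal vector spaces over a local field of positive characteristic}, arXiv:1207.6424.

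\bibitem[Wei16]{W16} J.~Weinstein, {\em Semistable models for modular curves of arbitrary level}, Invent. Math. 205 (2016); numbering as in arXiv:1010.4241.

\bibitem[Yan]{Yang} J.~Yang, {\em Steinness of the basic $\mathrm{GL}_n$ local Shimura tower in odd rank}, arXiv:2609.22921.

\end{thebibliography}

\end{document}
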